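\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{A short proof that $n^n$ is not polynomial recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cadilhac, Mazowiecki, Paperman, Pilipczuk and S\'enizergues proved that no
system of polynomial recurrences over the rationals generates the sequence
$n^n$. We derive their theorem in a few lines from Hilbert's basis theorem and
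Euler's theorem. The same method handles the Catalan numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many familiar sequences can be computed by keeping finitely many numbers in
registers and repeatedly updating them by a fixed rule. Linear rules give the
\emph{linear recursive sequences}: starting from $(0,1)$, the rule
$(x,y)\mapsto(y,x+y)$ produces the Fibonacci numbers in the first register.
Polynomial rules give the \emph{polynomial recursive sequences}: starting from
$(1,1)$, the rule
\[
  (x,y)\mapsto(xy,\;y+1)
\]
produces $n!$. In the language of automata, these are the sequences computed
by polynomial automata~\cite{BDSW} over a one-letter alphabet.

Can $n^n$ be produced in this way? Its growth is no obstacle, since repeated
squaring grows much faster. The negative answer was announced by
S\'enizergues~\cite{Sen07} and is the main theorem of Cadilhac, Mazowiecki,
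Paperman, Pilipczuk and S\'enizergues~\cite{CMPPS}. Their proof has two stages.
First, algebraic dependence shows that every polynomial recursive sequence has
a \emph{cancelling polynomial}, a fixed nontrivial relation between consecutive
terms. Second, such a relation is ruled out for $n^n$. The relation is
rewritten as $\sum_i P_i(n)^nQ_i(n)=0$, and bases are separated from exponents
by the Chinese remainder theorem and Fermat's little theorem. A Vandermonde
determinant and a count of roots over a finite field then give a contradiction.
Later work~\cite{CDMP} also obtains the theorem through cancelling polynomials,
and we know of no earlier proof by another route.

\paragraph{Our results.}
We give a proof that needs neither stage. By Hilbert's basis theorem, a
polynomial recursive sequence of integers has a constant $K$ with the following
property. If the sequence and one of its shifts agree at positions $1,\dots,K$
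modulo a power of a prime $p>K$, then they agree at all later positions. But
modulo $p^{p+1}$, the sequence $n^n$ and its shift by $(p-1)p^{p+1}$ read
\[
\begin{array}{ccccc}
  1^1, & 2^2, & \dots, & (p-1)^{p-1}, & p^p,\\
  1^1, & 2^2, & \dots, & (p-1)^{p-1}, & 0,
\end{array}
\]
so they first differ at position $p$. This is the entire argument.

We also record two by-products, which the main proof does not use. The same
criterion excludes the Catalan numbers, for which~\cite{CMPPS} develops a
separate technique. The congruence displayed above also gives a short proof
that $n^n$ has no cancelling polynomial. This recovers the further observation
of~\cite{CMPPS} that allowing division in the rule does not help.

Both ingredients are well known. Ascending chains of ideals are the standard
tool for deciding equality of polynomial recurrences, as in the work of
S\'enizergues~\cite{Sen07,Sen23} and of Benedikt, Duff, Sharad and
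Worrell~\cite{BDSW}. We run their argument over $\Z[1/a]$, where it controls
congruences as well as equalities. The periodicity of $n^n$ modulo an integer
was studied by Sierpi\'nski~\cite{Sie} and Hampel~\cite{Ham}, and reducing the
exponent modulo $p-1$ is a step in~\cite{CMPPS}. Our contribution is to combine
the two ingredients, at a modulus so large that $p^p$ does not vanish.

\paragraph{Applications.}
The sequence $n^n$ is definable in weighted MSO logic, and the Catalan numbers
by a weighted context-free grammar. As explained in~\cite{CMPPS}, it follows
that polynomial (or cost-register) automata subsume neither formalism. Both
separations now rest on one criterion, Theorem~\ref{thm:propagation}.

\paragraph{Organisation.}
Section~\ref{sec:prelim} states the definition and the two classical theorems.
Section~\ref{sec:propagation} contains the complete proof of the main theorem,
followed by the Catalan numbers. Section~\ref{sec:cancelling} is a supplement
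on cancelling polynomials and division, and Section~\ref{sec:conclusion} has
closing remarks.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$ and $\bu=\langle u_n\rangle_{n\in\N}$, and we put
$0^0=1$. For an integer $a\ge1$, the ring $\Z[1/a]$ consists of the fractions
$b/a^r$ with $b\in\Z$ and $r\in\N$.

\paragraph{Poly-recursive sequences.}
We use the definition of~\cite{CMPPS}, written in vector form.

\begin{definition}\label{def:polyrec}
Let $P=(P_1,\dots,P_k)$ with $P_i\in\Q[x_1,\dots,x_k]$, let $\vec s_0\in\Q^k$,
and set
\[
  \vec s_{n+1}=P(\vec s_n)\qquad\text{for all }n\in\N.
\]
Let $u_n$ be the first coordinate of $\vec s_n$. Any sequence $\bu$ obtained in
this way is called \emph{polynomial recursive}, or \emph{poly-recursive}.
\end{definition}

\paragraph{Hilbert's basis theorem.}
A polynomial ring in finitely many variables over a commutative Noetherian ring
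is Noetherian~\cite[Chapter~IV, \S4]{Lang}. We apply this to $R=\Z[1/a]$, which
is a principal ideal domain. Thus, for any $G_1,G_2,\ldots\in R[x_1,\dots,x_k]$,
the chain of ideals $(G_1)\subseteq(G_1,G_2)\subseteq\cdots$ stabilises: for all
large enough $K$, every $G_t$ belongs to $(G_1,\dots,G_K)$.

\paragraph{Euler's theorem.}
If $p$ is a prime, $e\ge1$ and $p\nmid t$, then
$t^{(p-1)p^{e-1}}\equiv1\pmod{p^e}$.

\section{Propagation of congruences}\label{sec:propagation}

We begin with a property shared by all poly-recursive sequences of integers:
a congruence that holds for long enough holds forever.

\begin{theorem}\label{thm:propagation}
Let $\bu$ and $\bv$ be sequences of integers, with $\bu$ poly-recursive. There
is $K\in\N$ such that for every $N\in\N$ and every power $q$ of a prime $p>K$,
if the congruence
\[
  u_{N+t}\equiv v_t\pmod q
\]
holds for $t=1,\dots,K$, then it holds for all $t\ge1$.
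\end{theorem}

\begin{proof}
Take $P$ and $\vec s_n$ as in Definition~\ref{def:polyrec}. Let $a\ge1$ be a
common denominator of the coefficients of $P$ and the entries of $\vec s_0$,
and let $R=\Z[1/a]$. Then $\vec s_N\in R^k$ for all $N$. Let
$F_t\in R[x_1,\dots,x_k]$ be the first coordinate of the $t$-fold composition
$P\circ\dots\circ P$, so that $F_t(\vec s_N)=u_{N+t}$.

By Hilbert's basis theorem applied to the polynomials $F_t-v_t$, there is
$K\ge a$ such that for every $t\ge1$ we can write
\begin{equation}\label{eq:hilbert}
  F_t-v_t=\sum_{j=1}^K H_{t,j}\cdot(F_j-v_j)
  \qquad\text{with }H_{t,j}\in R[x_1,\dots,x_k].
\end{equation}
Evaluating at $\vec s_N$ gives
\[
  u_{N+t}-v_t=\sum_{j=1}^K H_{t,j}(\vec s_N)\cdot(u_{N+j}-v_j).
\]
Each $H_{t,j}(\vec s_N)$ lies in $R$. So if $q$ divides $u_{N+j}-v_j$ for
$j=1,\dots,K$, then $q$ divides $a^r(u_{N+t}-v_t)$ for some $r\in\N$. Since
$p>a$, the numbers $q$ and $a$ are coprime, and $q$ divides $u_{N+t}-v_t$.
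\end{proof}

To apply this to $n^n$, we compute the effect of a well-chosen shift.

\begin{lemma}\label{lem:shift}
Let $p$ be a prime, let $e,t\ge1$, and let $N$ be a positive multiple of
$(p-1)p^e$. Then, modulo $p^e$,
\[
  (N+t)^{N+t}\equiv
  \begin{cases}
    t^t & \text{if }p\nmid t,\\
    0   & \text{if }p\mid t.
  \end{cases}
\]
\end{lemma}

\begin{proof}
As $p^e\mid N$, we have $(N+t)^{N+t}\equiv t^N\cdot t^t$. If $p\nmid t$, then
$t^N\equiv1$ by Euler's theorem. If $p\mid t$, then $t^N\equiv0$ because
$N\ge p^e>e$.
\end{proof}

The main theorem of~\cite{CMPPS} now follows.

\begin{theorem}\label{thm:main}
No poly-recursive sequence $\bu$ satisfies $u_n=n^n$ for all $n\in\N$.
\end{theorem}

\begin{proof}
Suppose $\bu$ does, and let $K$ be given by Theorem~\ref{thm:propagation} for
$\bv=\bu$. Choose a prime $p>K$, and put $q=p^{p+1}$ and $N=(p-1)q$. By
Lemma~\ref{lem:shift}, the congruence $u_{N+t}\equiv u_t\pmod q$ holds for
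$t=1,\dots,K$. Hence it also holds for $t=p$, and the second case of the lemma
yields
\[
  p^p=u_p\equiv u_{N+p}\equiv0\pmod{p^{p+1}},
\]
which is false.
\end{proof}

\begin{remark}
The choice of the ring $R$ matters. Over $\Q$, the identity~\eqref{eq:hilbert}
for $t=p$ could have $p$ in its denominators, and would then say nothing modulo
$q$. Over $\Z[1/a]$, the primes allowed in denominators are fixed before $p$ is
chosen.
\end{remark}

Taking $\bv=0$ instead gives the corresponding result of~\cite{CMPPS} for the
Catalan numbers $C_n=\frac{(2n)!}{n!\,(n+1)!}$. The proof there uses Alter and
Kubota's description~\cite{AK} of all runs of multiples of $p$ in this
sequence. We need only the first run, which can be read off the formula.

\begin{corollary}\label{cor:catalan}
Neither $C_n$ nor $n!\cdot C_n$ is a poly-recursive sequence.
\end{corollary}

\begin{proof}
Suppose one of them is, and let $K$ be given by Theorem~\ref{thm:propagation}
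for $\bv=0$. Choose a prime $p>2K+2$. For $p/2<n\le p-2$, the prime $p$ divides
$(2n)!$ but not $n!\,(n+1)!$, so $p\mid C_n$. For $n=p-1$ it divides each of
these two numbers exactly once, so $p\nmid C_{p-1}$. Both statements remain
true for $n!\cdot C_n$, since $p\nmid(p-1)!$. With $N=p-K-2$ and $q=p$, the
congruence of Theorem~\ref{thm:propagation} therefore holds for $t=1,\dots,K$
and fails for $t=K+1$, a contradiction.
\end{proof}

\section{Cancelling polynomials}\label{sec:cancelling}

Following~\cite{CMPPS}, call a nonzero $Z\in\Z[x_0,\dots,x_k]$ a
\emph{cancelling polynomial} for $\bu$ if $Z(u_n,\dots,u_{n+k})=0$ for all
$n\in\N$. Rational coefficients would change nothing, as denominators can be
cleared. The original proof of Theorem~\ref{thm:main} shows along the way that
$n^n$ has no such polynomial. This too follows from Lemma~\ref{lem:shift},
which lets us set the variables of a relation to zero one at a time.

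\begin{theorem}\label{thm:nocancel}
There is no cancelling polynomial for $u_n=n^n$.
\end{theorem}

\begin{proof}
Fix $k$ and distinct primes $p_0,\dots,p_k>k$. Put $M=p_0\cdots p_k$ and
\[
  A=\{\,n\ge1 : p_j\mid n+j\text{ for all }j=0,\dots,k\,\}.
\]
The set $A$ is nonempty by the Chinese remainder theorem, and it is closed
under adding~$M$. We show that no nonzero $Z\in\Z[x_0,\dots,x_k]$ satisfies
\begin{equation}\label{eq:vanish}
  Z(u_n,\dots,u_{n+k})=0\qquad\text{for all }n\in A.
\end{equation}
Otherwise, take such a $Z$ in which as few variables as possible occur. It is
not constant, so some $x_j$ occurs. Write $Z=x_j^d\,Y$ with $x_j\nmid Y$. Since
$u_{n+j}\ne0$, the polynomial $Y$ also satisfies~\eqref{eq:vanish}. Setting
$x_j=0$ in $Y$ gives a nonzero polynomial $Y_0$ in which fewer variables occur
than in $Z$.

Let $n\in A$ and $e\ge1$, and put $N=M(p_j-1)p_j^e$. Then $N+n\in A$. As
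$p_j>k$, the only multiple of $p_j$ among $n,\dots,n+k$ is $n+j$. So
Lemma~\ref{lem:shift} gives
\[
  Y_0(u_n,\dots,u_{n+k})\equiv Y(u_{N+n},\dots,u_{N+n+k})=0\pmod{p_j^e}.
\]
The integer on the left does not depend on $e$, so it is zero. Thus $Y_0$
satisfies~\eqref{eq:vanish}, contrary to the choice of $Z$.
\end{proof}

A sequence is \emph{rational recursive}~\cite{CMPPS,CDMP} if it arises as in
Definition~\ref{def:polyrec} with each $P_i$ a quotient of polynomials whose
denominator is nonzero at every $\vec s_n$. The next proposition and its proof
by algebraic dependence come from~\cite{CMPPS}, where the argument is credited
to Donten-Bury. We include it for completeness.

\begin{proposition}[\cite{CMPPS}]\label{prop:ratrec}
If $\bu$ is rational recursive, then it has a cancelling polynomial. Hence, by
Theorem~\ref{thm:nocancel}, the sequence $n^n$ is not rational recursive.
\end{proposition}

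\begin{proof}
Say that a fraction $F/G$ with $F,G\in\Q[x_1,\dots,x_k]$ \emph{represents} a
sequence $\bw$ if $G(\vec s_n)\ne0$ and $w_n=F(\vec s_n)/G(\vec s_n)$ for all
$n$. Representable sequences include the constants, and are closed under sums,
products, and division by a representable sequence with no zero term. By
induction on $t$, each coordinate of $\langle\vec s_{n+t}\rangle_{n\in\N}$ is
therefore representable. Let $f_t$ represent $\langle u_{n+t}\rangle_{n\in\N}$.

Any $k+1$ elements of $\Q(x_1,\dots,x_k)$ are algebraically dependent over
$\Q$~\cite[Chapter~VIII, \S1]{Lang}. So $Z(f_0,\dots,f_k)=0$ for some nonzero
polynomial $Z$ with integer coefficients. No denominator vanishes at
$\vec s_n$, and evaluating there gives $Z(u_n,\dots,u_{n+k})=0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A single property of poly-recursive sequences, the propagation of congruences,
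excludes both $n^n$ and the Catalan numbers. It is not implied by the two
necessary conditions of~\cite{CMPPS}, namely ultimate periodicity modulo large
primes and the existence of a cancelling polynomial. Indeed, $w_n=n!\cdot C_n$
is eventually zero modulo every prime. It has a cancelling polynomial by
Proposition~\ref{prop:ratrec}, because
\[
  w_{n+1}=\frac{(2n+1)(2n+2)}{n+2}\,w_n .
\]
Yet it fails propagation, as the proof of Corollary~\ref{cor:catalan} shows.

This example also shows that Theorem~\ref{thm:propagation} does not extend to
rational recursive sequences. It would be interesting to find a weaker form of
propagation that survives division.

\end{document}
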